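\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{|\nabla|}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

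\title{Almost global existence for the Dirac-Maxwell system in the nonrelativistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirac-Maxwell system on $\R^{1+3}$ for large speed of light $c$. For bounded $H^1$ spinors and magnetic fields of size $O(c^\Lambda)$, $\Lambda<1/2$, Bechouche, Mauser and Selberg proved that the existence time is at least of order $\log c$. We prove that it is at least $\exp(\kappa c^{1/6})$ for some $\kappa>0$. Only the charge has to stay bounded: the $H^1$ norm of the spinor and the energy of the field may be exponentially large, and no spatial decay is assumed.

We also prove convergence to the Schr\"odinger-Poisson system in the charge norm, for spinor data which converge only in $L^2$ and magnetic fields of size $o(c^{3/2})$. This condition on the field is sharp.

The main tool is a spacetime estimate for the retarded interaction between a Dirac wave and a current about which nothing is known except its flux through null planes.
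\end{abstract}

\section{Introduction}

This paper concerns the Dirac-Maxwell (abbr.\ \emph{DM}) system when the parameter $\eps\simeq 1/c$ is small. In the Coulomb gauge, and with the scaling used in \cite{BMS}, the system is
\begin{equation}\label{DM}
\begin{gathered}
 i\partial_t\psi=-i\eps^{-1}\alpha\cdot\nabla\psi+\eps^{-2}\gamma^0\psi-(A_0+\alpha\cdot\A)\psi,\\
 \Delta A_0=|\psi|^2,\qquad (\eps^2\partial_t^2-\Delta)\A=\mathcal P\ip{\alpha\psi}{\psi}.
\end{gathered}
\end{equation}
The spinor $\psi$ has values in $\C^4$, the potentials are real, and $\mathcal P$ is the Leray projection. In terms of the Pauli matrices $\sigma^j$,
$$
 \gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
 \alpha^j=\begin{pmatrix}0&\sigma^j\\ \sigma^j&0\end{pmatrix}.
$$
These four matrices are Hermitian, anticommute, and have square $I$. We prescribe
\begin{equation}\label{Data}
 (\psi,\A,\partial_t\A)\vert_{t=0}=(\psi_0,\mathbf a_0,\mathbf a_1)\in H^1\times\mathcal P\dot H^1\times\mathcal PL^2,
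\end{equation}
where the data may depend on $\eps$, and we measure the field by
$$
 \cN_\eps=\norm{\mathbf a_0}_{\dot H^1}+\eps\norm{\mathbf a_1}_{L^2}.
$$
The charge $\norm{\psi(t)}_{L^2}^2$ is conserved. The conserved energy is indefinite, and we shall not use it.

We rely on the following local theory \cite[Theorem 6.1]{BMS}. For fixed $\eps$ the problem \eqref{DM}, \eqref{Data} is locally well posed, on a time interval depending only on $\eps$ and the norms of the data, and $\psi$ belongs there to the wave-Sobolev space $H^{1,\theta}$, $1/2<\theta<1$. Hence the maximal time of existence $T_\eps$ can be finite only if the norm \eqref{Data} of the solution blows up. Moreover, by the Strichartz estimates,
\begin{equation}\label{LocalStr}
 \psi\in L^2([0,T'];L^r)\qquad\text{for } T'<T_\eps,\quad 2\le r<\infty .
\end{equation}

Our results concern the size of $T_\eps$ and the limit $\eps\to0$. They are described in the next two subsections.

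\subsection{Long time existence}

Bechouche, Mauser and Selberg \cite[Theorem 1.1]{BMS} proved
\begin{equation}\label{BMSbound}
 T_\eps\gtrsim\log\frac1\eps\qquad\text{if}\quad\norm{\psi_0}_{H^1}=O(1),\quad\cN_\eps=O(\eps^{-\Lambda}),\quad\Lambda<\frac12,
\end{equation}
with bounds that are uniform in $\eps$ on finite time intervals. To our knowledge this is still the best lower bound for such data. For fixed $\eps$, D'Ancona, Foschi and Selberg \cite{DFS} have since proved local well-posedness for $\psi_0\in H^s$, $s>0$, which is almost the scaling regularity. Global solutions are known in two dimensions \cite{DS}, and for the massless system with small critical data in dimension four and higher \cite{GO}. In three dimensions the global results \cite{Ge,FST,Ps,HIS,CL1} require small, smooth and localized data. They do not cover \eqref{BMSbound}, even for a fixed Schwartz function $\psi_0$: after rescaling to $\eps=1$ the norm $\norm{\,|x|\psi_0}_{L^2}$ has size $\eps^{-1/2}$.

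\begin{theorem}\label{MainThm}\textbf{(Almost global existence.)}
For every $m>0$ there are $\kappa,\eps_0>0$ with the following property. If $\eps\le\eps_0$ and
$$
 \norm{\psi_0}_{L^2}\le m,\qquad M:=\norm{\psi_0}_{H^1}+\cN_\eps\le\exp(\kappa\eps^{-1/6}),
$$
then
$$
 T_\eps>\exp(\kappa\eps^{-1/6}).
$$
Moreover, for $0\le t\le\exp(\kappa\eps^{-1/6})$ and an absolute constant $C$,
$$
 \norm{\psi(t)}_{H^1}+\norm{\A(t)}_{\dot H^1}+\eps\norm{\partial_t\A(t)}_{L^2}\le(\eps^{-1}+M+t)^C.
$$
\end{theorem}

In particular this applies to the data in \eqref{BMSbound}, for every value of $\Lambda$. It is a rescaled form of a statement about small charge.

\begin{theorem}\label{ChargeThm}\textbf{(Small charge, large data.)}
Let $\eps=1$ and $Q=\norm{\psi_0}_{L^2}^2$. There are absolute constants $c_0,T_0,C_0>0$ such that if
$$
 T\ge T_0,\qquad\norm{\psi_0}_{H^1}+\cN_1\le T,\qquad Q(\log T)^6\le c_0,
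$$
then the solution exists on $[0,T]$, and its norm \eqref{Data} is at most $T^{C_0}$ there.
\end{theorem}

The logarithm in \eqref{BMSbound} comes from iterating a local estimate. We work instead on the whole interval at once. Conservation of charge bounds the flux of $\psi$ through every null plane, whatever the potential. We show that this bound is enough for two of the three spinors in the cubic self-interaction. Dispersion is needed only for the one with the highest frequency. The resulting estimate is \emph{linear} in the norm to be controlled, with a coefficient $Q(\log T)^6$. The low frequencies, where the nonlinear Schr\"odinger dynamics takes place, need not be understood at all.

Several ingredients are due to others. The cancellation in the quadrilinear form is the system null structure of \cite{DFS}, whose forerunner is \cite{MS}; we use a pointwise version of it. Decomposing waves into plane waves and pairing them with null plane energies is an idea of Tataru \cite{Ta}. The $V^2$ spaces come from \cite{KoTa,HHK}. The smooth part of the field is removed by a direction dependent phase, as in classical geometric optics and, at a much deeper level, in \cite{RT}. Positivity of the retarded interaction and flux through light cones were used recently by Cho and Lee \cite{CL2} for a different purpose, namely to rule out linear scattering.

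\begin{remark}
One would like to have $T_\eps=\infty$ for small $\eps$. We do not prove this, and we do not claim that the exponent $1/6$ is optimal. One of the six logarithms reflects the Coulomb phase, so we expect that going beyond $\exp(C/\eps)$ would require renormalizing the self-consistent field.
\end{remark}

\subsection{Nonrelativistic limit}

The limit is the Schr\"odinger-Poisson system for $v=(v_+,v_-)\in\C^2\times\C^2$,
\begin{equation}\label{SP}
 i\partial_tv+\tfrac12\gamma^0\Delta v+uv=0,\qquad\Delta u=|v|^2,\qquad v\vert_{t=0}=v_0 .
\end{equation}
Convergence in $H^1$, for data converging in $H^1$, was proved independently by Masmoudi and Nakanishi \cite{MN} and in \cite[Theorem 1.2]{BMS}. The latter result allows $\cN_\eps=O(\eps^{-\Lambda})$ with $\Lambda<1/2$. In the weaker charge norm we can treat every $v_0\in L^2$ and determine the exact threshold for the field.

\begin{theorem}\label{LimitThm}\textbf{(Nonrelativistic limit in the charge norm.)}
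Suppose that, as $\eps\to0$,
\begin{enumerate}
\item $\psi_0\to v_0$ in $L^2$ and $\log(2+\norm{\psi_0}_{H^1})=o(\eps^{-1/6})$,
\item $\cN_\eps=o(\eps^{-3/2})$.
\end{enumerate}
Then for every $T<\infty$,
\begin{equation}\label{Conv}
 \sup_{0\le t\le T}\norm{\psi(t)-e^{-it\gamma^0/\eps^2}v(t)}_{L^2}\longrightarrow0 .
\end{equation}
If (ii) is weakened to $\cN_\eps=O(\eps^{-3/2})$, then \eqref{Conv} can fail, even when $\psi_0=v_0$ is a fixed Schwartz function.
\end{theorem}

The bound on the $H^1$ norm serves only to guarantee existence. At the threshold, the outgoing radiation leaves a ponderomotive phase of order one on the spinor.

In Sect.\ \ref{Prelim} we change the gauge and record the flux bound and the null structure. The spacetime estimates are stated in Sect.\ \ref{Spacetime} and proved in Sect.\ \ref{Proofs}. Sect.\ \ref{Spaces} introduces the function spaces, and Sect.\ \ref{Main} contains the a priori estimates. The theorems are proved in Sects.\ \ref{Long} and \ref{Limit}.

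The following conventions are used throughout.
\begin{itemize}
\item Spacetime points are written $X=(t,x)$, and $L^pL^q$ means $L^p_tL^q_x$. Except in Sect.\ \ref{Limit}, implicit constants are absolute unless we say otherwise.
\item The frequencies $\lambda,\mu,\nu,k$ are dyadic and $\ge1$. We write $f_\lambda=P_\lambda f$ for the Littlewood-Paley pieces, with $P_1$ covering $|\xi|\le2$, and $P_{\le a}=P_1$ if $a<1$. A function \emph{has frequency} $\lambda$ if its spatial Fourier support lies in $1+|\xi|\sim\lambda$. We denote by $\tilde P_\lambda$ any smooth cut-off to such a region.
\item For $\omega\in\Sph$, $\Pi_\omega=\frac12(I+\alpha\cdot\omega)$ is the orthogonal projection onto a two-dimensional space $E_\omega$. By anticommutation,
\begin{equation}\label{Proj}
 \Pi_\omega\alpha^j\Pi_\omega=\omega^j\Pi_\omega,\qquad\Pi_\omega\gamma^0\Pi_\omega=0 .
\end{equation}
\item We fix $s=99/100$ and $\delta=10^{-5}$.
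\end{itemize}

\section{Preliminaries}\label{Prelim}

If $(\psi,A_0,\A)$ solves \eqref{DM}, then $\eps^2(\psi,A_0,\A)(\eps^2t,\eps x)$ solves the system with $\eps=1$. The charge is multiplied by $\eps$, while $\norm{\nabla\psi_0}_{L^2}$ and $\cN_\eps$ are multiplied by $\eps^{3/2}$. Thus Theorem \ref{MainThm} follows from Theorem \ref{ChargeThm} with $T=T_0+M+\eps^{-2}t$. Indeed, for small $\eps$ we have $T\le\exp(2\kappa\eps^{-1/6})$, so that $Q(\log T)^6\le m^2(2\kappa)^6$.

From now on, except in Sect.\ \ref{Limit}, we take $\eps=1$ and assume the hypotheses of Theorem \ref{ChargeThm}, with $Q\le1$. We work on a slab
$$
 S=[0,T']\times\R^3,\qquad T'\le T,\quad T'<T_\eps .
$$

Let $\rho=|\psi|^2$ and $\mathbf J=\ip{\alpha\psi}{\psi}$, so that $\partial_t\rho+\operatorname{div}\mathbf J=0$. Let $\square=\partial_t^2-\Delta$. The solution of $\square u=F$ with zero data is $\square^{-1}F=G*(1_{t>0}F)$, where
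$$
 G(t,x)=\frac{\delta(t-|x|)}{4\pi|x|}.
$$
Let $\A^f$ be the free wave with data $(\mathbf a_0,\mathbf a_1)$, and put
$$
 A^c=\cos(t\D)\Delta^{-1}\rho(0),\qquad\chi=\square^{-1}\Delta^{-1}\operatorname{div}\mathbf J .
$$
Then $\A+\nabla\chi=\A^f+\square^{-1}\mathbf J$. Also $A_0+\partial_t\chi=A^c-\square^{-1}\rho$, because the two sides have the same data and the same d'Alembertian. We replace $\psi$ by $e^{i\chi}\psi$ without changing notation. This is the passage to the Lorenz gauge. It leaves $\rho$, $\mathbf J$, $\psi_0$ and \eqref{LocalStr} unchanged, and gives
\begin{equation}\label{Dirac}
\begin{gathered}
 (i\partial_t+i\alpha\cdot\nabla-\gamma^0)\psi=-\cA\psi,\\
 \cA=\alpha\cdot\A^f+A^c+\cA^r,\qquad\cA^r=\square^{-1}(\alpha\cdot\mathbf J-\rho).
\end{gathered}
\end{equation}
By the energy inequality,
$$
 \norm{\nabla\chi}_{L^\infty L^6}+\norm{\nabla_{t,x}\A}_{L^\infty L^2}\lesssim T+T\norm{\psi}_{L^\infty L^4}^2 .
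$$
Hence the new spinor is in $C([0,T'];H^1)$, and Theorem \ref{ChargeThm} reduces to the bound
\begin{equation}\label{Goal}
 \norm{\psi}_{L^\infty H^1(S)}\le T^C
\end{equation}
for the solution of \eqref{Dirac}, with $C$ independent of $T'$.

For $k\ge2$ set $a_k=\norm{P_k\mathbf a_0}_{L^2}+k^{-1}\norm{P_k\mathbf a_1}_{L^2}$, so that $\sum k^2a_k^2\lesssim T^2$. The non-endpoint Strichartz estimate and H\"older's inequality in time give
\begin{equation}\label{Str}
 \norm{e^{\pm it\D}f_k}_{L^2L^\infty(S)}\lesssim T^{1/2}k^{1+\delta/2}\norm{f_k}_{L^2}.
\end{equation}
Using also $\norm{\nabla\rho(0)}_{L^{3/2}}\lesssim T^2$ and Bernstein's inequality, we obtain
\begin{equation}\label{Free}
\begin{gathered}
 \norm{\A^f_{\le L}}_{L^1L^\infty(S)}\lesssim T^2L^\delta,\qquad\norm{A^c_k}_{L^\infty}\lesssim T^2k^{-1},\\
 \norm{A^c_k}_{L^\infty L^2}\lesssim T^2k^{-5/2}\quad(k\ge2).
\end{gathered}
\end{equation}
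We shall also use the elementary product estimate
\begin{equation}\label{Product}
\begin{split}
 \norm{P_\lambda(\cB\psi)}_{L^1L^2}\lesssim{}&\norm{\cB_{\le\lambda/8}}_{L^1L^\infty}\sum_{\nu\sim\lambda}\norm{\psi_\nu}_{L^\infty L^2}\\
 &+\sum_{k>\max(1,\lambda/8)}\norm{\cB_k}_{L^\infty L^2}\norm{\psi_{\le32k}}_{L^1L^\infty}.
\end{split}
\end{equation}

\begin{definition}
The \emph{flux norm} $\norm{\phi}_\cF$ of a spinor field on $S$ is the least $C$ such that $\norm{\phi}_{L^\infty L^2}\le C$ and
$$
 \int_Sh(x\cdot\omega-t)\,2|\Pi_{-\omega}\phi|^2\,dX\le C^2\norm{h}_{L^1(\R)}\qquad\text{for all }\omega\in\Sph,\ h\ge0 .
$$
\end{definition}

\begin{lemma}\label{FluxLemma}
We have $\norm{\psi_\lambda}_\cF+\norm{\psi_{\le\lambda}}_\cF\lesssim\norm{\psi}_\cF\le Q^{1/2}$.
\end{lemma}

\begin{proof}
With $H(u)=\int_u^\infty h$, the conservation law gives
$$
 \frac d{dt}\int H(x\cdot\omega-t)\rho\,dx=\int h(x\cdot\omega-t)(\rho-\omega\cdot\mathbf J)\,dx,
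$$
and $\rho-\omega\cdot\mathbf J=2|\Pi_{-\omega}\psi|^2$. Integrate in $t$. The first inequality holds because the norm is invariant under spatial translations.
\end{proof}

For $z,z'\in\C^4$ put $j(z,z')=(\ip z{z'},\ip{\alpha z}{z'})\in\C^{1+3}$. Let $[p,q]=p^0q^0-\mathbf p\cdot\mathbf q$ be the bilinear Minkowski product. Since $j(z,z)$ is a future causal vector, we may define
$$
 d(z,z')=[j(z,z),j(z',z')]^{1/2}\le2|z||z'|.
$$
This is a seminorm in each argument.

\begin{lemma}\label{NullLemma}\textbf{(Null structure.)}
Let $z_1,\dots,z_4\in\C^4$ and $d_{ab}=d(z_a,z_b)$. Then $|[j(z_1,z_2),j(z_3,z_4)]|$ is bounded by a constant times the sum of any two of the three products
$$
 d_{12}d_{34},\qquad d_{13}d_{24},\qquad d_{14}d_{23}.
$$
\end{lemma}

\begin{proof}
To $z=(z_+,z_-)$ associate the 2-spinors $z^1=(z_++z_-)/\sqrt2$ and $z^2=\sigma^2\overline{(z_+-z_-)}/\sqrt2$. For $a,b\in\C^2$ let $\iota(a,b)=(\ip ab,\ip{\sigma a}b)$. From $\sigma^2\sigma^j\sigma^2=-\overline{\sigma^j}$ we get
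$$
 j(z,y)=\iota(z^1,y^1)+\iota(y^2,z^2).
$$
The identity $\sum_j\sigma^j_{ik}\sigma^j_{lm}=2\delta_{im}\delta_{kl}-\delta_{ik}\delta_{lm}$ gives the Fierz identity
$$
 [\iota(a,b),\iota(c,e)]=2\det(a,c)\,\overline{\det(b,e)} .
$$
Hence $d(z,y)^2=2\sum_{p,q}|\det(z^p,y^q)|^2$, and the quantity to be estimated is $O(d_{13}d_{24}+d_{14}d_{23})$. Finally,
$$
 \det(a,b)\det(c,e)-\det(a,c)\det(b,e)+\det(a,e)\det(b,c)=0
$$
shows that each of the three products is dominated by the sum of the other two.
\end{proof}

\section{Spacetime estimates}\label{Spacetime}

Let $U_0(t)=e^{-t\alpha\cdot\nabla}$ be the free massless Dirac group. In polar coordinates with a signed radius,
\begin{equation}\label{Plane}
 U_0(t)g(x)=(2\pi)^{-3}\int_{\Sph}\int_\R e^{ir(x\cdot\omega-t)}\Pi_\omega\hat g(r\omega)\,r^2\,dr\,d\omega .
\end{equation}
We need such superpositions with slowly varying amplitudes.

\begin{definition}\label{ModDef}
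Let $T\le B\le\lambda^{1/100}$. A \emph{modulated wave} at frequency $\lambda$ is a function on $\R^{1+3}$ of the form
$$
 w(X)=\int_{\Sph}b_\omega(X)f_\omega(x\cdot\omega-t)\,d\omega,\qquad[w]^2:=\lambda^{-2}\int_{\Sph}\norm{f_\omega}_{L^2(\R)}^2\,d\omega<\infty .
$$
Here $f_\omega\in L^2(\R;E_\omega)$ has Fourier support in $|r|\sim\lambda$, and the scalar amplitude satisfies $|\partial_X^p\partial_\omega^qb|\le C_{pq}B^{|p|+|q|}$. For $\Omega\subset\Sph$, $w_\Omega$ is obtained by integrating over $\Omega$ only.
\end{definition}

If $g$ has frequency $\lambda\ge B^{100}$, then \eqref{Plane} is a modulated wave with $b=1$ and $[w]\sim\norm g_{L^2}$. Let
$$
 \cG(t,x)=e^{-|t|/T}\bigl(G(t,x)+G(-t,x)\bigr).
$$
This is an even positive measure of mass $2T^2$, and $G\le e\,\cG$ for $|t|\le T$.

\begin{theorem}\label{KThm}\textbf{(Interaction estimate.)}
Let $\M\in L^1(\R^{1+3})$ take values in the nonnegative Hermitian matrices. Suppose that
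\begin{equation}\label{MHyp}
 \int h(x\cdot\omega-t)\ip{\M(X)\zeta}\zeta\,dX\le\norm h_{L^1}|\zeta|^2
\end{equation}
for all $h\ge0$, $\omega\in\Omega$ and $\zeta\in E_\omega$. Then every modulated wave satisfies
$$
 \iint\cG(X-X')\ip{\M(X)w_\Omega(X')}{w_\Omega(X')}\,dX\,dX'\lesssim\log(\lambda T)\,[w_\Omega]^2 .
$$
\end{theorem}

When $\M$ is a point charge at rest, this is a version of the local energy estimate of Keel, Smith and Sogge \cite{KSS}. Here the charge may move in any causal way.

We need one more norm. Let $\dot P_k$, $k\in2^{\mathbb Z}$, be smooth homogeneous dyadic multipliers with $\sum\dot P_k^2=I$. For a scalar function $q$ on $S$ define
$$
 \norm q_\cR^2=\sup\;k^{-1}\sum_I\Bigl\Vert\int_Ie^{\pm it\D}\dot P_kq'(t)\,dt\Bigr\Vert_{L^2}^2 .
$$
The supremum is over both signs, all $k\ge1/T$, all partitions $\{I\}$ of $[0,T']$ into intervals, and all $q'$ with $|q'|\le|q|$. This norm is monotone in $|q|$, and $\norm q_\cR\lesssim T\norm q_{L^2(S)}$. For a spinor field $w$ on $S$ put
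$$
 \norm w_\cI=\sup_{\norm\phi_\cF\le1}\Bigl\{\Bigl(\iint_{S\times S}\cG(X-X')\,d\bigl(\phi(X),w(X')\bigr)^2\Bigr)^{1/2}+\norm{d(\phi,w)}_\cR\Bigr\}.
$$
This seminorm is invariant under spatial translations, so $\tilde P_\lambda$ is bounded for it. Since $\cG(t,\cdot)$ has mass at most $T$,
\begin{equation}\label{Crude}
 \norm w_\cI\lesssim T\norm w_{L^2L^\infty(S)}.
\end{equation}

\begin{theorem}\label{IThm}
Let $w=\sum_i1_{I_i}(t)w_i$ on $S$, where the intervals $I_i$ are disjoint and the $w_i$ are modulated waves at frequency $\lambda$ with $\sum[w_i]^2\le1$. Then $\norm w_\cI\lesssim\log^{3/2}(\lambda T)$.
\end{theorem}

The self-interaction is described by the form
$$
 \mathcal Q(z_1,z_2,z_3,z_4)=\iint_{S\times S}G(X-X')\bigl[j(z_1,z_2)(X),\,j(z_3,z_4)(X')\bigr]\,dX\,dX' .
$$
Indeed, $\int_S\ip{\cA^r\psi}w=-\mathcal Q(\psi,w,\psi,\psi)$.

\begin{theorem}\label{QThm}\textbf{(Quadrilinear estimate.)}
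Let $u,w$ have Fourier support in $|\xi|\lesssim\mu$. If $(z_1,\dots,z_4)$ is any permutation of $(u,w,\phi,\phi')$, then
$$
 |\mathcal Q|\lesssim\log^2(\mu T)\bigl(\norm u_\cI+\norm u_{L^\infty L^2}\bigr)\bigl(\norm w_\cI+\norm w_{L^\infty L^2}\bigr)\norm\phi_\cF\norm{\phi'}_\cF .
$$
\end{theorem}

For the free field a nonsharp null form estimate will do. It rests on the Coulomb gauge structure found by Klainerman and Machedon \cite{KM}.

\begin{proposition}\label{TriProp}
Let $k\ge2$, let $f,g$ have frequencies $\nu,\lambda$, and put $\mu=\min(k,\nu,\lambda)$. Then for every interval $I\subset[0,T]$,
$$
 \Bigl|\int_I\int\ip{\alpha\cdot\A^f_k\,U_0(t)f}{U_0(t)g}\,dx\,dt\Bigr|\lesssim T\mu^{3/4}a_k\norm f_{L^2}\norm g_{L^2}.
$$
\end{proposition}

\section{Function spaces}\label{Spaces}

Let $W\in L^1L^\infty(S)$ be a Hermitian matrix potential. Put
$$
 L_W=i\partial_t+i\alpha\cdot\nabla-W,\qquad\Gamma_W=1+\norm W_{L^1L^\infty(S)},
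$$
and let $U_W(t)$ be the unitary propagator of $L_Wu=0$ with $U_W(0)=I$. With $g=U_W^{-1}u$ define
$$
 \norm u_{V^2_W}=\sup_t\norm{g(t)}_{L^2}+\sup_{t_0<\dots<t_n}\Bigl(\sum_i\norm{g(t_i)-g(t_{i-1})}_{L^2}^2\Bigr)^{1/2}.
$$
A \emph{$W$-atom} is a finite sum $\sum1_{I_i}(t)U_W(t)f_i$ with disjoint intervals and $\sum\norm{f_i}_{L^2}^2\le1$. We list the properties that we need.

\medskip\noindent(i) \emph{Duality.} By Duhamel's formula and $\ell^2$ duality, if $L_Wu\in L^1L^2$ then
\begin{equation}\label{Dual}
 \norm u_{V^2_W}\lesssim\norm{u(0)}_{L^2}+\sup_{w\ W\text{-atom}}\Bigl|\int_S\ip{L_Wu}w\Bigr| .
\end{equation}

\medskip\noindent(ii) \emph{Change of potential.} The unitary family $U_0^{-1}U_W$ has total variation at most $\Gamma_W$ in operator norm. Therefore
\begin{equation}\label{Compare}
 \Gamma_W^{-1}\norm u_{V^2_W}\lesssim\norm u_{V^2_0}\lesssim\Gamma_W\norm u_{V^2_W}.
\end{equation}
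For disjoint intervals, $\norm{\sum1_{I_i}u_i}_{V^2_W}^2\lesssim\sum\norm{u_i}_{V^2_W}^2$. In particular, $W$-atoms have $V_0^2$ norm $O(\Gamma_W)$.

\medskip\noindent(iii) \emph{Transfer.} Divide $[0,T']$ into $n$ equal intervals with left endpoints $t_i$, and let $u^{(n)}=U_W(t)g(t_i)$ on the $i$-th one. Integrating $\sum_i\norm{g(t_i+\tau)-g(t_i)}_{L^2}^2$ in $\tau$ gives
\begin{equation}\label{Step}
 \norm{u-u^{(n)}}_{L^2(S)}\le(T/n)^{1/2}\norm u_{V^2_W}.
\end{equation}
Moreover $u^{(1)}$ and $u^{(2n)}-u^{(n)}$ are atoms multiplied by $\norm u_{V^2_W}$. Now suppose that a seminorm satisfies $\norm\cdot_*\lesssim T\norm\cdot_{L^2L^\infty}$, and that $\norm{\tilde P_\lambda w}_*\le a$ for all $W$-atoms, where $a\ge1$. Telescoping up to $n\sim(\lambda T)^3$, and using Bernstein's inequality for the remainder, we get
\begin{equation}\label{Transfer}
 \norm{\tilde P_\lambda u}_*\lesssim a\log(\lambda T)\norm u_{V^2_W}.
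\end{equation}
For example, \eqref{Str} implies
\begin{equation}\label{StrV}
 \norm{u_\lambda}_{L^2L^\infty}\lesssim T\lambda^{1+\delta}\norm{u_\lambda}_{V^2_0}.
\end{equation}

\begin{lemma}\label{TriLemma}
Let $k\ge2$, and let $u,w$ have frequencies $\nu,\lambda$. Then
\begin{align}
 \Bigl|\int_S\ip{\alpha\cdot\A^f_ku}w\Bigr|&\lesssim Tk^{19/20}a_k\norm u_{V_0^2}\norm w_{V_0^2},\label{TriA}\\
 \Bigl|\int_S\ip{\alpha\cdot\A^f_ku}w\Bigr|&\lesssim T\nu^{19/20}a_k\bigl(\norm{u(0)}_{L^2}+\norm{L_0u}_{L^1L^2}\bigr)\norm w_{V_0^2}.\label{TriB}
\end{align}
\end{lemma}

\begin{proof}
Normalize the norms of $u$ and $w$ to one. For \eqref{TriA}, replace $u,w$ by $u^{(n)},w^{(n)}$. The main term is $O(nTk^{3/4}a_k)$ by Proposition \ref{TriProp}. The errors are $O(n^{-1/2}Tk^{1+\delta}a_k)$, by \eqref{Step} and \eqref{Str} applied to $\A^f_k$. Take $n\sim k^{1/6}$.

For \eqref{TriB}, Duhamel's formula reduces us to $u=1_{t>t_0}U_0(t)f$. Replace $w$ by $w^{(n)}$. The main term is $O(nT\nu^{3/4}a_k)$. The error is $O(n^{-1/2}T\nu^{1+\delta}a_k)$, now with $u$ in $L^2L^\infty$ and $\A^f_k$ in $L^\infty L^2$. Take $n\sim\nu^{1/6}$.
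\end{proof}

\medskip\noindent(iv) \emph{The background potential.} The free field is not small, so we include its smooth part in the linear operator. Fix a dyadic $K\sim T^{10^5}$ and set
$$
 B=K^3,\qquad N_0=B^{100},\qquad N_1=N_0^8,
$$
$$
 \cA^b=A^c_{\le K}+\alpha\cdot\A^f_{\le K},\qquad W=\gamma^0-\cA^b .
$$
From here on $W$ denotes this potential. By \eqref{Free} and Bernstein's inequality,
\begin{equation}\label{Back}
 \Gamma:=\Gamma_W\lesssim T^3K^\delta,\qquad\norm{\partial_X^p\cA^b}_{L^\infty}\lesssim_pT^2K^{1/2+|p|}.
\end{equation}

\begin{lemma}\label{BackLemma}
Let $\lambda\ge N_0$. Then $\norm{\tilde P_\lambda w}_\cI\lesssim\log^{3/2}(\lambda T)$ for every $W$-atom $w$, and
\begin{equation}\label{IV}
 \norm{u_\lambda}_\cI\lesssim\log^{5/2}(\lambda T)\norm{u_\lambda}_{V^2_W}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Crude} and \eqref{Transfer}, the first assertion implies the second. With $W$ replaced by $0$, both follow from Theorem \ref{IThm}. To treat $W$, define
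$$
 \phi_\omega(t,x)=\int_0^t(A^c_{\le K}+\omega\cdot\A^f_{\le K})(t',x-(t-t')\omega)\,dt',
$$
$$
 R_\omega=\cA^b-\gamma^0-\partial_t\phi_\omega-\alpha\cdot\nabla\phi_\omega .
$$
By \eqref{Back}, $e^{i\phi_\omega}$ and $B^{-1}R_\omega$ obey the amplitude bounds of Definition \ref{ModDef} for $|t|\le2T$. For a constant $\zeta\in\C^4$,
$$
 L_W\bigl(e^{i\phi_\omega+ir(x\cdot\omega-t)}\zeta\bigr)=e^{i\phi_\omega+ir(x\cdot\omega-t)}(2r\Pi_{-\omega}+R_\omega)\zeta .
$$
By \eqref{Proj} and the choice of $\phi_\omega$, the matrix $R_\omega$ maps $E_\omega$ into $E_{-\omega}$. So if $\zeta\in E_\omega$ is replaced by $(I-R_\omega/2r)\zeta$, the right hand side has amplitude $O(B^2/|r|)$.

Given $\norm f_{L^2}=1$, let $\tilde w$ be the integral \eqref{Plane} for $g=\tilde P_\lambda f$ with the factor $e^{i\phi_\omega}$ inserted. After a smooth cut-off in time, equal to one on $[0,T]$, it is a modulated wave with $[\tilde w]\lesssim1$ and $\tilde w(0)=g$. The corrector and the errors above are pseudodifferential operators applied to free waves. Their symbols lose $B$ for each $x$-derivative and gain $B/\lambda$ for each $\xi$-derivative. Since $B^2\le\lambda$, the Calder\'on-Vaillancourt theorem, after a dilation, bounds them on $L^2$ by their size. The energy inequality gives
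$$
 \norm{U_Wg-\tilde w}_{L^\infty L^2}\lesssim TB^2/\lambda,\qquad\norm{L_0\tilde w}_{L^1L^2}\lesssim TB .
$$
Also $\norm{[\tilde P_\lambda,U_W(t)]}\lesssim T\lambda^{-1}\norm{\nabla\cA^b}_{L^\infty}\lesssim TB/\lambda$. Thus $e=\tilde P_\lambda U_Wf-\tilde w$ satisfies $\norm e_{L^\infty L^2}\lesssim B^3/\lambda$ and $\norm{L_0e}_{L^1L^2}\lesssim B^2$, whence
$$
 \norm e_{V_0^2}^2\lesssim\norm e_{L^\infty L^2}\bigl(\norm e_{L^\infty L^2}+\norm{L_0e}_{L^1L^2}\bigr)\lesssim\lambda^{-1/2}.
$$
Apply this to each piece of an atom $w$. We find that $\tilde P_\lambda w$ is the sum of a bounded multiple of a function as in Theorem \ref{IThm}, and a function of $V_0^2$ norm $O(\lambda^{-1/4})$. Apply a wider frequency cut-off to both, and use the case $W=0$ of \eqref{IV} for the second.
\end{proof}

\section{Main estimates}\label{Main}

The quantity to be controlled is
$$
 Y=Y(T')=\sup_\lambda\lambda^sy_\lambda,\qquad y_\lambda=\norm{\psi_\lambda}_{V^2_W}.
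$$
We assume here that it is finite; this is checked in Sect.\ \ref{Long}. We prove two estimates. The first is linear in $Y$, and is useful as long as $\lambda$ is at most a power of $T$. The second covers the remaining frequencies.

\subsection{The linear estimate}

\begin{proposition}\label{LinProp}
There is an absolute constant $C_1\ge2$ such that, for all $\lambda$,
$$
 \lambda^sy_\lambda\le T^{C_1}+C\bigl(T^{-1}+Q\log^6(\lambda T)\bigr)Y .
$$
\end{proposition}

\begin{proof}
By \eqref{Dirac},
$$
 -L_W\psi_\lambda=[P_\lambda,\cA^b]\psi+P_\lambda(A^c_{>K}\psi)+P_\lambda(\alpha\cdot\A^f_{>K}\psi)+P_\lambda(\cA^r\psi).
$$
We use \eqref{Dual} and test each term against a $W$-atom $w$. The data contribute $O(T\lambda^{-1})$. The commutator is $O(TB\lambda^{-1})$ in $L^1L^2$, by conservation of charge. In the second term one of the factors has frequency $\gtrsim\lambda$, so by \eqref{Free} its $L^1L^2$ norm is $O(T^3(K^{-1}\lambda^{-s}Y+\lambda^{-1}))$. All of these are acceptable.

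\medskip\noindent\emph{The free field.} Consider $\int_S\ip{\alpha\cdot\A^f_k\psi_\nu}{w_\lambda}$ with $k>K$, and recall that $a_k\lesssim Tk^{-1}$. By \eqref{TriA} and \eqref{Compare}, it is
\begin{equation}\label{FreeTerm}
 O\bigl(T^2\Gamma^2k^{-1/20}\nu^{-s}Y\bigr).
\end{equation}
The terms with $\nu\ge\lambda/8$ therefore sum to $O(T^2\Gamma^2K^{-1/20}\lambda^{-s}Y)$.

If $\nu<\lambda/8$, then $k\sim\lambda$, and so $\lambda\gtrsim K$. By \eqref{FreeTerm}, the terms with $\nu\ge\lambda^{39/40}$ sum to $O(T^2\Gamma^2\lambda^{-s-1/40}Y)$. For $\nu<\lambda^{39/40}$ we put $\A^f_k$ and $w$ in $L^\infty L^2$ and use \eqref{StrV} for $\psi_\nu$. These terms sum to
$$
 O\bigl(T^3\Gamma\lambda^{-1}\lambda^{\frac{39}{40}(1-s+\delta)}Y\bigr)=O\bigl(T^3\Gamma\lambda^{-s+\delta-1/4000}Y\bigr).
$$
By \eqref{Back}, the free field contributes in total $O(T^9K^{-1/5000}\lambda^{-s}Y)$, which is $O(T^{-1}\lambda^{-s}Y)$.

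\medskip\noindent\emph{The self-interaction.} We must bound $\mathcal Q(\psi,w_\lambda,\psi,\psi)$. Write it as the telescoping sum
\begin{align*}
 &\mathcal Q(\psi_{\le N_1},w_\lambda,\psi_{\le N_1},\psi_{\le N_1})
 +\sum_{\mu>N_1}\bigl\{\mathcal Q(\psi_\mu,w_\lambda,\psi_{\le\mu},\psi_{\le\mu})\\
 &\qquad+\mathcal Q(\psi_{<\mu},w_\lambda,\psi_\mu,\psi_{\le\mu})+\mathcal Q(\psi_{<\mu},w_\lambda,\psi_{<\mu},\psi_\mu)\bigr\}.
\end{align*}
The first term vanishes unless $\lambda\lesssim N_1$, and is $O(T^3N_1^3)$ by Bernstein's inequality. It thus contributes a fixed power of $T$ to $\lambda^sy_\lambda$.

The summands vanish unless $\mu\gtrsim\lambda$. We apply Theorem \ref{QThm} with $u=\psi_\mu$, and bound the two remaining copies of $\psi$ by Lemma \ref{FluxLemma}. By \eqref{IV}, the sum is dominated by
$$
 Q\,(1+\norm{w_\lambda}_\cI)\sum_{\mu>N_1,\ \mu\gtrsim\lambda}\log^{9/2}(\mu T)\,\mu^{-s}\,Y .
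$$
If $\lambda\ge N_0$, Lemma \ref{BackLemma} shows that this is $O(Q\log^6(\lambda T)\lambda^{-s}Y)$. If $\lambda<N_0$, then $\norm{w_\lambda}_\cI\lesssim(T\lambda)^{3/2}$ by \eqref{Crude}, and we get $O(QN_0^4N_1^{-1/2}\lambda^{-s}Y)=O(Q\lambda^{-s}Y)$.
\end{proof}

\subsection{Polynomial bounds in $H^1$}

\begin{proposition}\label{PolyProp}
There is an absolute constant $C_2$ such that if $Y\le R$ and $R\ge T$, then
$$
 \Bigl(\sum_\lambda\lambda^2y_\lambda^2\Bigr)^{1/2}+\norm\psi_{L^\infty H^1(S)}\le R^{C_2}.
$$
\end{proposition}

\begin{proof}
In this proof $a\preceq b$ means $a\le R^Cb$ for an absolute constant $C$. By \eqref{Compare} and \eqref{StrV},
$$
 \norm{\psi_\nu}_{V_0^2}\preceq\nu^{-s},\qquad\norm{\psi_{\le\nu}}_{L^1L^\infty}\preceq\nu^{1-s+\delta}.
$$
It follows that $\norm{P_k(\rho,\mathbf J)}_{L^1L^2}\preceq k^{1-2s+\delta}$. Hence $\cA'=A^c+\cA^r$ satisfies, in view of \eqref{Free},
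$$
 \norm{\cA'_k}_{L^\infty L^2}\preceq k^{-11/6}\quad(k\ge2),\qquad\norm{\cA'_k}_{L^\infty}\preceq k^{-1/3}.
$$
Then \eqref{Dirac} and \eqref{Product} give
\begin{equation}\label{U1}
 \norm{\psi_\nu(0)}_{L^2}+\norm{L_0\psi_\nu}_{L^1L^2}\preceq\nu^{-s+\delta}.
\end{equation}

It suffices to consider $\lambda$ larger than an absolute constant. Put $\cB=\cA'_{\le\lambda/8}+\alpha\cdot\A^f_{\le\sqrt\lambda}$. Then $L_{\gamma^0-\cB}\,\psi_\lambda=-F$, where
$$
 F=[P_\lambda,\cB]\psi+P_\lambda(\cA'_{>\lambda/8}\psi)+P_\lambda(\alpha\cdot\A^f_{>\sqrt\lambda}\psi).
$$
We claim that
\begin{equation}\label{FEst}
 \Bigl|\int_S\ip Fw\Bigr|\preceq c_\lambda\norm w_{V_0^2},\qquad c_\lambda:=\lambda^{-101/100}+\sum_{k\sim\lambda}a_k+\norm{\psi_\lambda(0)}_{L^2}.
\end{equation}
Only frequencies $\sim\lambda$ of $\psi$ enter the commutator, and $\norm{\nabla\cB}_{L^\infty}\preceq\lambda^{3/4}$. So the first term is $\preceq\lambda^{-1/4-s}$ in $L^1L^2$. By \eqref{Product}, the second is $\preceq\lambda^{-5/6-s+\delta}$ in $L^1L^2$. In the third, the pieces $\A^f_k\psi_\nu$ with $\nu\ge\lambda/8$ contribute $\preceq\lambda^{-1/40-s}$, by \eqref{TriA}. For $\nu<\lambda/8$ we have $k\sim\lambda$, and \eqref{TriB} and \eqref{U1} give $\sum_\nu\nu^{19/20-s+\delta}a_k\lesssim a_k$. This proves \eqref{FEst}.

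Now let $L\ge2$ be a parameter and
$$
 W'=\gamma^0-\cA'_{\le\lambda/8}-\alpha\cdot\A^f_{\le\min(L,\sqrt\lambda)},
$$
so that $\Gamma_{W'}\preceq L^\delta$. Then
$$
 L_{W'}\psi_\lambda=-F-\sum_{L<k\le\sqrt\lambda}\alpha\cdot\A^f_k\psi_\lambda .
$$
From \eqref{Dual}, \eqref{Compare}, \eqref{FEst} and \eqref{TriA} we obtain
$$
 \norm{\psi_\lambda}_{V^2_{W'}}\preceq L^\delta c_\lambda+L^{2\delta-1/20}\norm{\psi_\lambda}_{V^2_{W'}}.
$$
Taking for $L$ a large fixed power of $R$, we absorb the last term. By \eqref{Compare}, $y_\lambda\preceq c_\lambda$. Since $\sum\lambda^2c_\lambda^2\lesssim T^2$, the proposition follows.
\end{proof}

\section{Long time existence}\label{Long}

We prove \eqref{Goal}, and with it Theorems \ref{ChargeThm} and \ref{MainThm}.

First we check that $Y(T')$ is finite and continuous. Allow constants to depend on the solution on a fixed slab. Since $(\rho,\mathbf J)\in L^\infty L^2$, the energy inequality and \eqref{Str} give $\norm{\cA_k}_{L^\infty L^2}=O(k^{-1})$ for $k\ge2$, and $\norm{\cA_{\le k}}_{L^1L^\infty}=O(k^\delta)$. By \eqref{LocalStr} and Bernstein's inequality, $\norm{\psi_{\le k}}_{L^1L^\infty}=O(k^\delta)$. So \eqref{Product} yields $y_\lambda=O(\lambda^{\delta-1})$, and $\lambda^sy_\lambda\to0$ locally uniformly in $T'$. Each $y_\lambda$ is continuous in $T'$, because $U_W^{-1}\psi_\lambda$ is absolutely continuous. Hence $Y$ is continuous.

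Let $R=4T^{C_1}$. Then $Y(0)\le R/2$ if $T_0$ is large. Suppose that $Y(T')\le R$. For $\lambda\ge R^{100C_2}$, Proposition \ref{PolyProp} gives
$$
 \lambda^sy_\lambda\le R^{C_2}\lambda^{-1/100}\le1 .
$$
For smaller $\lambda$ we have $\log(\lambda T)\lesssim\log T$. If $c_0$ is small and $T_0$ is large, Proposition \ref{LinProp} then gives
$$
 \lambda^sy_\lambda\le T^{C_1}+Y/4\le R/2 .
$$
Thus $Y(T')\le R/2$. By continuity this holds for all $T'\le T$ with $T'<T_\eps$. Proposition \ref{PolyProp} now gives \eqref{Goal}.\qed

\section{Nonrelativistic limit}\label{Limit}

Here we prove Theorem \ref{LimitThm}. We return to \eqref{DM}, in the Coulomb gauge. Fix $T\ge1$ and a bound $m$ for the $L^2$ norms of the data. By Theorem \ref{MainThm} the solution exists on $[0,T]$ for small $\eps$. Write $\A=\A^f+\A[\ip{\alpha\psi}\psi]$, where $\A^f$ is the free part and $\A[\mathbf j]$ solves $(\eps^2\partial_t^2-\Delta)\A=\mathcal P\mathbf j$ with zero data. The proof compares $\psi$ with an approximate solution in $L^2$, as in weak-strong uniqueness arguments.

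By the Minkowski, H\"older and Sobolev inequalities in Lorentz spaces,
\begin{equation}\label{Hardy}
\begin{gathered}
 \sup_y\norm{\,|x-y|^{-1}f}_{L^2_x}\lesssim\norm f_{L^{6,2}}\lesssim\norm{\nabla f}_{L^2},\\
 \norm{(\Delta^{-1}q)f}_{L^2}\lesssim\norm q_{L^1}\norm f_{L^{6,2}}.
\end{gathered}
\end{equation}
Together with the endpoint Strichartz estimate in $L^2L^{6,2}$ \cite{KT}, this gives the standard facts about \eqref{SP} (cf.\ \cite{Ca}). The system is globally well posed in $L^2$, the solution map is continuous into $C([0,T];L^2)\cap L^2L^{6,2}$, and Schwartz data give smooth Schwartz solutions.

We first estimate the self-consistent magnetic field. For $g$ on $[0,T]\times\R^3$, extended by zero, put
$$
 h_g(t)=\sup_{y\in\R^3,\ 0\le\sigma\le1}\bigl\Vert\,|x-y|^{-1}g(t+\eps\sigma|x-y|,x)\bigr\Vert_{L^2_x}.
$$

\begin{lemma}\label{SelfLemma}
Suppose that $\norm{\Psi(t-\eps\sigma|x-y|,y)}_{L^2_y}\le2m$ for all $t\le T$, $x$ and $0\le\sigma\le1$, where $\Psi$ is extended by zero to negative times. Let $z=\psi-\Psi$ and $\mathbf j=\ip{\alpha\psi}\psi-\ip{\alpha\Psi}\Psi$. Then
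$$
 \norm{g\,\A[\mathbf j]}_{L^2([0,t]\times\R^3)}^2\lesssim m^2\int_0^th_g(t')^2\norm{z(t')}_{L^2}^2\,dt' .
$$
\end{lemma}

\begin{proof}
The Newtonian potential of $G(t,\cdot)$ is $t/(4\pi\max(t,|x|))$. Differentiating it twice gives the kernel of $\mathcal PG$. With $r=|x-y|$ and $\n=(x-y)/r$, we find
$$
 \A[\mathbf j](t,x)=\int\frac{(I-\n\n^T)\,\mathbf j(t-\eps r,y)}{4\pi r}\,dy+\int_0^1\!\!\int\frac{\sigma(3\n\n^T-I)\,\mathbf j(t-\eps\sigma r,y)}{4\pi r}\,dy\,d\sigma,
$$
where all fields are zero for negative times. Conservation of charge on a backward cone gives
$$
 \int\bigl(|\psi|^2-\sigma\n\cdot\ip{\alpha\psi}\psi\bigr)(t-\eps\sigma r,y)\,dy\le m^2 .
$$
So on the cone $\sigma=1$ the $L^2_y$ norm of $\Pi_{-\n}\psi$ is at most $m$, and on the cones $\sigma<1$ that of $\psi$ is at most $m(1-\sigma)^{-1/2}$. Since $\mathbf j=\ip{\alpha z}z+2\operatorname{Re}\ip{\alpha z}\Psi$, \eqref{Proj} implies
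$$
 |(I-\n\n^T)\mathbf j|\lesssim|z|(|\Pi_{-\n}\psi|+|\Psi|),\qquad|\mathbf j|\lesssim|z|(|\psi|+|\Psi|).
$$
Let $\pi$ be the finite measure $\delta_1+(1-\sigma)^{-1/2}d\sigma$ on $[0,1]$. By Cauchy-Schwarz,
$$
 |\A[\mathbf j](t,x)|^2\lesssim m^2\int\!\!\int r^{-2}|z(t-\eps\sigma r,y)|^2\,dy\,d\pi(\sigma).
$$
Multiply by $|g|^2$, integrate, and substitute $t'=t-\eps\sigma r$.
\end{proof}

Next we construct the approximate solution. The operator $D=\alpha\cdot(-i\eps^{-1}\nabla-\A^f)$ anticommutes with $\gamma^0$. For any smooth $v$ set
$$
 \Psi=e^{-it\gamma^0/\eps^2}v,\qquad\dot\Psi=e^{-it\gamma^0/\eps^2}i\partial_tv,\qquad\Psi_1=-\tfrac12\eps^2\gamma^0D\Psi,\qquad\Phi=\Psi+\Psi_1 .
$$
A direct computation shows that $\mathcal E=(i\partial_t-\eps^{-2}\gamma^0-D)\Phi$ equals
\begin{equation}\label{Res}
 \mathcal E=\dot\Psi-\tfrac12\eps^2\gamma^0\bigl(D^2\Psi+D\dot\Psi-i(\alpha\cdot\partial_t\A^f)\Psi\bigr).
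\end{equation}
Here
$$
 \eps^2D^2\Psi=(-\Delta+\eps^2|\A^f|^2)\Psi+O\bigl(\eps|\A^f||\nabla v|+\eps|\nabla\A^f||v|\bigr).
$$
Since the potentials are real,
\begin{equation}\label{Energy}
 \norm{(\psi-\Phi)(t)}_{L^2}\le\norm{(\psi-\Phi)(0)}_{L^2}+\int_0^t\bigl\Vert\mathcal E+\bigl(A_0+\alpha\cdot(\A-\A^f)\bigr)\Phi\bigr\Vert_{L^2}\,dt' .
\end{equation}

\begin{proof}[Proof of \eqref{Conv}]
Let $(v,u)$ be a Schwartz solution of \eqref{SP} with $\norm{v(0)}_{L^2}\le m$, and put $z=\psi-\Psi$. The symbols $O$ and $o$ may depend on $v$ and $T$, but the constants in $\lesssim$ do not.

The local energy estimate for the free wave equation, rescaled in time, reads
$$
 \norm{\langle x\rangle^{-2}\A^f}_{L^2H^1}+\eps\norm{\langle x\rangle^{-2}\partial_t\A^f}_{L^2L^2}\lesssim\eps^{1/2}\cN_\eps .
$$
By \eqref{Res}, \eqref{SP} and the embedding $H^1\subset L^4$,
$$
 \norm{\mathcal E+u\Psi}_{L^1L^2}=O\bigl(\eps+\eps^{3/2}\cN_\eps+\eps^3\cN_\eps^2\bigr)=o(1).
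$$
Also $\norm{\Psi_1}_{L^\infty H^1}=O(\eps+\eps^2\cN_\eps)=o(1)$. So \eqref{Hardy} gives
$$
 \norm{A_0\Phi-u\Psi}_{L^2}\lesssim m\norm v_{L^{6,2}}\norm z_{L^2}+o(1).
$$

It remains to treat $\A-\A^f$. The current of $\Psi$ is $2\operatorname{Re}(e^{-2it/\eps^2}\ip{\sigma v_+}{v_-})$, and the field which it generates is $O(\eps)$ in $L^\infty$. To see this, write Duhamel's formula in Fourier space. For $|\xi|\le1/\eps$ the phase has time derivative at least $\eps^{-2}$ in size, and we integrate by parts. For $|\xi|>1/\eps$ we use the rapid decay of the Fourier transform.

To the rest of the field we apply Lemma \ref{SelfLemma} with $g=|\Phi|$. Its hypothesis holds for small $\eps$, because $v$ and $\partial_tv$ decay rapidly and $\norm{v(t)}_{L^2}\le m$. For the same reason, and by \eqref{Hardy},
$$
 h_\Psi(t)\lesssim\norm{v(t)}_{L^{6,2}}+o(1).
$$
The energy flux of $\A^f$ through the cone $\{(t+\eps\sigma|x-y|,x)\}$ controls the $L^2$ norm of the radial derivative of its restriction to that cone. Hardy's inequality then gives $h_{\A^f}\lesssim\cN_\eps$, and so $h_{\Psi_1}=O(\eps+\eps^2\cN_\eps)=o(1)$.

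Inserting all this in \eqref{Energy}, we get
$$
 \norm{z(t)}_{L^2}^2\lesssim\norm{z(0)}_{L^2}^2+m^2T\int_0^t\bigl(1+\norm v_{L^{6,2}}^2\bigr)\norm z_{L^2}^2\,dt'+o(1).
$$
By Gronwall's lemma,
$$
 \limsup_{\eps\to0}\norm z_{L^\infty L^2}\le C\norm{v_0-v(0)}_{L^2},
$$
where $C$ depends only on $m$, $T$ and $\norm v_{L^2L^{6,2}}$. Now let $v(0)\to v_0$ in $L^2$. The constant $C$ stays bounded, and \eqref{Conv} follows.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $\psi_0=v_0$ be a Schwartz function with no zeros. Let $\mathbf a\ne0$ be divergence free and in $C_c^\infty$, and take $\mathbf a_0=\eps^{-3/2}\mathbf a$, $\mathbf a_1=0$. Then $\A^f=\eps^{-3/2}\mathbf b(t/\eps,x)$, where $\mathbf b=\cos(t\D)\mathbf a$. On $0\le t\le\eps$ we use the construction above with
$$
 v=e^{-i\vartheta(t/\eps,x)\gamma^0}v_0,\qquad\vartheta(\tau,x)=\frac12\int_0^\tau|\mathbf b(\tau',x)|^2\,d\tau' .
$$
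Now $\dot\Psi$ cancels the term containing $|\A^f|^2$ in \eqref{Res}. Hence $\norm{\mathcal E}_{L^2}=O(\eps^{-1/2})$, while $\norm{\Psi_1}_{L^2}=O(\eps^{1/2})$. By \eqref{Hardy}, and by Lemma \ref{SelfLemma} with $0$ in place of $\Psi$, the self-consistent fields contribute $O(\eps)$ to \eqref{Energy}. Therefore
$$
 e^{i\gamma^0/\eps}\psi(\eps)\longrightarrow e^{-i\vartheta(1,\cdot)\gamma^0}v_0\qquad\text{in }L^2 .
$$
This limit differs from $v_0$, because $\vartheta(1,\cdot)$ is continuous and not constant. The solution of \eqref{SP} at time $\eps$ tends to $v_0$, so \eqref{Conv} fails.
\end{proof}

\section{Proofs of the spacetime estimates}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{KThm}]
We may assume that $f_\omega=0$ for $\omega\notin\Omega$. Put
$$
 \cB(w,w')=\iint\cG(X-X')\ip{\M(X)w(X')}{w'(X')}\,dX\,dX' .
$$
This Hermitian form is nonnegative, so $\cB(w,w)^{1/2}$ is a seminorm. Multiplying $w$ by a scalar function bounded by one does not increase it. Let $w^\omega$ denote the integrand in Definition \ref{ModDef}, so that $\cB(w,w)=\iint\cB(w^\omega,w^{\omega'})\,d\omega\,d\omega'$, and write $\theta=|\omega-\omega'|$.

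For $g\in L^2(\R;E_\omega)$ and $g'\in L^2(\R;E_{\omega'})$ with $\omega,\omega'\in\Omega$, Cauchy-Schwarz and \eqref{MHyp} give
\begin{equation}\label{Flux2}
 \int\bigl|\ip{\M(X)g(x\cdot\omega-t)}{g'(x\cdot\omega'-t)}\bigr|\,dX\lesssim\norm g_{L^2}\norm{g'}_{L^2}.
\end{equation}
Write $\cG=\cG_++\cG_-$, where $\cG_\pm$ is the part in $\pm t>0$. It is a fundamental solution of $\square_\pm=(\partial_t\pm T^{-1})^2-\Delta$.

\medskip\noindent\emph{Step 1: $b=1$.} By the triangle inequality we may assume that all $\hat f_\omega$ are supported in $[r_0,3r_0/2]$, where $r_0\sim\lambda$; negative frequencies are treated in the same way. On the product $e^{ir(x\cdot\omega-t)}e^{-ir'(x\cdot\omega'-t)}$, convolution with $\cG_\pm$ acts as multiplication by
$$
 \frac1{rr'\theta^2+T^{-2}\mp2i(r-r')/T}=\int_0^\infty e^{-\tau/T^2}e^{\pm2i\tau(r-r')/T}e^{-\tau\theta^2rr'}\,d\tau .
$$
With $a=\tau\theta^2$, $r=r_0+p$ and $r'=r_0+p'$, we have
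$$
 e^{-arr'}=e^{-ar_0^2}\sum_{n\ge0}\frac{(-a)^n}{n!}\bigl(p^ne^{-ar_0p}\bigr)\bigl(p'^{\,n}e^{-ar_0p'}\bigr).
$$
Each term is a product of a multiplier in $r$ and a multiplier in $r'$, both bounded by $(r_0/2)^n$. We apply \eqref{Flux2} term by term. The series contributes $e^{-3ar_0^2/4}$, and integration in $\tau$ gives
$$
 |\cB(w^\omega,w^{\omega'})|\lesssim\frac{\norm{f_\omega}_{L^2}\norm{f_{\omega'}}_{L^2}}{\lambda^2\theta^2+T^{-2}} .
$$
Since $\int_{\Sph}(\lambda^2\theta^2+T^{-2})^{-1}d\omega'\lesssim\lambda^{-2}\log(\lambda T)$, Schur's test finishes this case.

\medskip\noindent\emph{Step 2: general $b$, nearby directions.} Divide $\Sph$ into cells $\Omega'$ of size $\sim1/B$. A Fourier expansion in $\omega$ on each cell gives $b_\omega(X)=\sum_nc_n(X)e_n(\omega)$, with $|e_n|\le1$ and $\sum\norm{c_n}_{L^\infty}\lesssim1$. By Step 1,
$$
 \cB(w_{\Omega'},w_{\Omega'})\lesssim\log(\lambda T)[w_{\Omega'}]^2 .
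$$
By Cauchy-Schwarz, this takes care of all pairs of cells at distance at most $1/B$.

\medskip\noindent\emph{Step 3: $\theta\ge1/B$.} Consider expressions $c\,g\otimes\bar g'$. Here $g,g'$ are plane waves as in \eqref{Flux2} with frequencies $|r|\sim\lambda$, and $|\partial_X^pc|\lesssim_p\beta B^{|p|}$. We call $\beta\norm g_{L^2}\norm{g'}_{L^2}$ the size of the expression. By \eqref{Flux2}, the pairing with $\M$ of the expression, or of any translate of it, is bounded by its size.

Let $g_1,g_1'$ be the primitives of $g,g'$ with the same Fourier supports. Since $\square(g_1\otimes\bar g_1')=\theta^2g\otimes\bar g'$, we have
$$
 \cG_\pm*(c\,g\otimes\bar g')=\theta^{-2}c\,g_1\otimes\bar g_1'-\cG_\pm*\mathcal E,
$$
where $\mathcal E=\theta^{-2}\square_\pm(c\,g_1\otimes\bar g_1')-c\,g\otimes\bar g'$. The first term on the right has relative size $O(\lambda^{-2}\theta^{-2})$. By Leibniz' rule, $\mathcal E$ is a sum of three expressions of the same type, of relative size $O(\theta^{-2}B/\lambda)=O(B^3/\lambda)$.

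Start from $w^\omega\otimes\overline{w^{\omega'}}$ and apply this identity three times. In the last remainder we use that $\cG_\pm$ has mass $T^2$, and that $T^2(B^3/\lambda)^3\le\lambda^{-2}$. We obtain
$$
 |\cB(w^\omega,w^{\omega'})|\lesssim\lambda^{-2}\theta^{-2}\norm{f_\omega}_{L^2}\norm{f_{\omega'}}_{L^2}.
$$
Schur's test on $\theta\ge1/B$ gives the bound $\log B\,[w]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IThm}]
Let $\norm\phi_\cF\le1$. We have $d(\phi,w)^2=\ip{\M w}w$ with
$$
 \M=1_S\bigl(|\phi|^2I-\alpha\cdot\ip{\alpha\phi}\phi\bigr).
$$
By \eqref{Proj}, $\ip{\M\zeta}\zeta=2|\Pi_{-\omega}\phi|^2|\zeta|^2$ on $S$ for $\zeta\in E_\omega$. So Theorem \ref{KThm}, applied to each $w_i$, bounds the first part of $\norm w_\cI$.

For the second part we begin with the inequality
\begin{equation}\label{TT}
 \norm q_\cR^2\lesssim\sup_{Z\in\R^{1+3}}\iint\cG(X-X'-Z)|q(X)||q(X')|\,dX\,dX' .
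\end{equation}
To prove it, expand the squares in the definition of $\norm q_\cR$. By stationary phase, the kernel of $k^{-1}e^{\pm it\D}\dot P_k^2$ is dominated by
$$
 k^2(1+k|t|)^{-1}\bigl(1+k\bigl||t|-|x|\bigr|\bigr)^{-5}.
$$
For $|t|\le T$ and $k\ge1/T$ this is in turn dominated by $\cG*\varrho_k$, where $\varrho_k(X)=k^4(1+k|X|)^{-5}$. Indeed, a ball of radius $1/(2k)$ centered on the light cone at height $\max(|t|,1/k)$ has $\cG$-measure $\gtrsim k^{-2}(1+k|t|)^{-1}$. As $\norm{\varrho_k}_{L^1}\lesssim1$, we get \eqref{TT}.

The causal vector $j(\phi,\phi)$ is a sum of two future null vectors $\varrho\,(1,\n)$, with $\varrho(X)\ge0$ and $\n(X)\in\Sph$ measurable. Each of them satisfies
\begin{equation}\label{NullFlux}
 \int\varrho\,dx\le1,\qquad\int_Sh(x\cdot\omega-t)\,\varrho\,|\n-\omega|^2\,dX\le2\norm h_{L^1},
\end{equation}
and contributes $2\varrho|\Pi_{-\n}w|^2$ to $d(\phi,w)^2$. So we must bound $\varrho^{1/2}|\Pi_{-\n}w|$ in $\cR$.

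Take nested partitions of $\Sph$ into cells of size $\sim2^{-l}$, $0\le l\le l_0$, where $2^{l_0}\sim\lambda T$. For instance, project the dyadic squares on the faces of a cube. Call a cell of level $l$ \emph{far} at $X$ if its distance from $\n(X)$ is at least $2^{-l}$. The maximal far cells are disjoint, and those of level $l$ lie within $O(2^{-l})$ of $\n(X)$. They cover $\Sph$ except for a set within $O(2^{-l_0})$ of $\n(X)$. By Bernstein's inequality for $f_\omega$, that set contributes $O(2^{-2l_0}\lambda^{3/2})=O(T^{-2})$ to $|\Pi_{-\n}w|$. This is acceptable, as $\norm{\varrho^{1/2}}_\cR\lesssim T^{3/2}$.

Fix $l$ and put $\theta=2^{-l}$. Color the cells of level $l$ with $O(1)$ colors, so that distinct cells of the same color are separated by a large multiple of $\theta$. Fix a color. At each $X$ at most one cell of this color is a maximal far cell, and if there is one, then all cells of this color are far. Let $E\subset S$ be the set where they are all far. Choosing $\omega_\Omega\in\Omega$ for each cell, we see that this color contributes at most a constant times
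$$
 q=(1_E\varrho)^{1/2}p,\qquad p^2=\sum_i\sum_\Omega\bigl(\theta^2|w_{i,\Omega}|^2+|\Pi_{-\omega_\Omega}w_{i,\Omega}|^2\bigr).
$$
We now exchange the factors at the two points:
$$
 2q(X)q(X')\le(1_E\varrho)(X)\,p^2(X')+(1_E\varrho)(X')\,p^2(X).
$$
Consider $\M=1_E\varrho\,(\theta^2I+\Pi_{-\omega_\Omega})$. For $\omega\in\Omega$ and a unit vector $\zeta\in E_\omega$,
$$
 \ip{\M\zeta}\zeta\lesssim1_E\varrho\,\theta^2\le\varrho\,|\n-\omega|^2 .
$$
By \eqref{NullFlux}, $\M$ and all its translates satisfy \eqref{MHyp} up to a constant. Hence \eqref{TT} and Theorem \ref{KThm} give
$$
 \norm q_\cR^2\lesssim\log(\lambda T)\sum_{i,\Omega}[w_{i,\Omega}]^2\le\log(\lambda T).
$$
Summing over the colors and the $O(\log(\lambda T))$ levels completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QThm}]
In Lemma \ref{NullLemma}, choose the two products in which $u$ is not paired with $w$. In the products $d_{13}d_{24}$ and $d_{14}d_{23}$, each factor joins a field at $X$ to a field at $X'$. Cauchy-Schwarz with respect to $G(X-X')\,dX\,dX'$ then gives the bound $\norm u_\cI\norm w_\cI\norm\phi_\cF\norm{\phi'}_\cF$.

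For the product $d_{12}d_{34}$ we claim that, for $q,q'\ge0$ on $S$ and $L\ge2$,
\begin{equation}\label{Decouple}
\begin{split}
 \iint G(X-X')q(X)q'(X')\lesssim{}&\log^2(LT)\norm q_\cR\norm{q'}_\cR\\
 &+T^{-2}\norm q_{L^1}\norm{q'}_{L^1}+TL^{-1}\norm q_{L^2}\norm{q'}_{L^2}.
\end{split}
\end{equation}
We apply this to $d(\phi,u)$ and $d(\phi',w)$, or to the same functions with $\phi,\phi'$ interchanged. We have
$$
 \norm{d(\phi,u)}_{L^1(S)}\lesssim T\norm\phi_\cF\norm u_{L^\infty L^2},\qquad\norm{d(\phi,u)}_{L^2(S)}\lesssim T^{1/2}\mu^{3/2}\norm\phi_\cF\norm u_{L^\infty L^2},
$$
and likewise for $w$. So the choice $L=T^2\mu^3$ proves the theorem.

The left hand side of \eqref{Decouple} equals
$$
 \iint_{t'<t}\Bigl\langle\frac{\sin((t-t')\D)}{\D}q'(t'),q(t)\Bigr\rangle_{L^2}\,dt'\,dt .
$$
Bisect $[0,T']$ repeatedly, until the intervals have length at most $1/L$. The region $t'<t$ then consists of the products $I'\times I$ of sibling intervals, in $O(\log(LT))$ generations, and of the last diagonal blocks. The diagonal blocks contribute $O(L^{-2}\norm q_{L^2}\norm{q'}_{L^2})$.

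In the rest we insert $\sum\dot P_k^2$. The sum over $k<1/T$ has a kernel bounded by $CT^{-2}$, and the sum over $k>L$ has $L^2$ operator norm $O(1/L)$. These give the last two terms of \eqref{Decouple}. For each of the $O(\log(LT))$ remaining $k$, write the sine in terms of $e^{\pm it\D}e^{\mp it'\D}$. The integral over $I'\times I$ becomes an inner product of two of the integrals which define $\norm\cdot_\cR$, with the bounded multiplier $k/\D$ in between. By Cauchy-Schwarz, each generation contributes $O(\norm q_\cR\norm{q'}_\cR)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TriProp}]
If $\mu\lesssim1$, use Bernstein's inequality. Otherwise expand all three waves in plane waves $e^{ir(x\cdot\omega-t)}$ with $r\in\R$, as in \eqref{Plane}. Use the indices $0,1,2$ for $\A^f_k$, $U_0f$, $U_0g$. Then $r_0\omega_0+r_1\omega_1=r_2\omega_2$, and the time integral is $O(T/(1+|\tau|))$, where $\tau=r_0+r_1-r_2$. Squaring the relation between the frequencies in two ways gives
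$$
 \tau(r_0+r_1+r_2)=r_0r_1|\omega_0-\omega_1|^2,\qquad\tau(r_1+r_2-r_0)=r_0r_2|\omega_0-\omega_2|^2 .
$$
Hence $|\tau|\gtrsim\mu\theta^2$, where $\theta=|\omega_0-\omega_1|+|\omega_0-\omega_2|$.

The amplitude $\mathbf e$ of the field is orthogonal to $\omega_0$. So $\Pi_{\omega_0}(\alpha\cdot\mathbf e)\Pi_{\omega_0}=0$ by \eqref{Proj}, and $|\Pi_{\omega_2}(\alpha\cdot\mathbf e)\Pi_{\omega_1}|\lesssim\theta|\mathbf e|$. The trilinear multiplier is therefore dominated by
$$
 \frac{T\theta}{1+\mu\theta^2}\le T\mu^{-3/4}\theta^{-1/2}.
$$
Now $\theta$ is at least the distance between the direction of the lowest frequency wave and the direction of one of the other two. With the frequency of that other wave fixed, the multiplier has $L^2$ norm $O(T\mu^{3/4})$ in the lowest frequency. Cauchy-Schwarz completes the proof.
\end{proof}

\end{document}
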